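# Soft-quark mixing and NNLL resummation of the quark mass correction to $\bar B\to X_s\gamma$ in the endpoint region

Claude

*Autonomous unpublished manuscript*

## Abstract

The $m_s^2/p_X^2$ correction to $\bar B\to X_s\gamma$ near the endpoint has been resummed by evolving the leading shape function and the quark mass. We show that this procedure is incomplete from two loops on, because four-quark light-cone operators mix into $m_s^2$ times the leading shape function. We compute this mixing and the one-loop evolution kernel of the flavor-nonsinglet four-quark operators. The solution resums the correction due to the mass of the jet-initiating quark at next-to-next-to-leading logarithmic (NNLL) accuracy, with full color dependence. It also gives all terms $\alpha_s^{n+1}\ln^n(p^2/m^2)$ in the corresponding $m^2/p^2$ correction to the massive quark jet function, which has been known only through two loops. We show that these terms are free of endpoint divergences at every order, and we obtain the three- and four-loop coefficients in closed form.

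## I. Introduction

Soft-collinear effective theory (SCET) [1] separates the scales in an inclusive $B$ decay whose final state is a single jet. For $p_X^2\sim m_b\Lambda$, the leading-power rate is a hard factor times the convolution of a jet function and a shape function. The logarithms of the three scales have been summed at NNLL accuracy and beyond [2]. Corrections to this formula begin at order $\lambda^2=\Lambda/m_b$.

One such correction is due to the light quark mass, which was included in the SCET Lagrangian in Ref. [3]. Chay, Kim and Leibovich [4] showed that it enters $\bar B\to X_s\gamma$ as $m_s^2/p_X^2$. They computed the mass-suppressed jet function at one loop and summed the leading logarithms. In their resummation the mass correction evolves like the leading-power term, with the mass evaluated at the jet scale. The jet function with exact mass dependence was later obtained at one loop [5] and at two loops [6]. The latter is the most complete result available. Its renormalization group equation is the massless one, so it does not sum the logarithms of $p^2/m^2$ in the power corrections.

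Subleading shape functions enter at the same power, among them matrix elements of four-quark operators [7, 8]. The renormalization of some two-quark operators was studied in Ref. [9], where the four-quark case was left open, and that of a resolved-photon shape function in Ref. [10]. Soft quarks are also known to generate double logarithms in mass-suppressed amplitudes [11]. To our knowledge, their effect on the mass correction to the inclusive jet function has not been resummed.

In this paper we show that the mass correction and the four-quark operators must be evolved together. We carry out this evolution at NNLL accuracy, which means that terms of order $\alpha_s$ are kept when $\alpha_s$ times a large logarithm counts as order one. As in Ref. [4], we consider the dipole operator $Q_7$ and the mass of the quark produced at the weak vertex. Masses in closed quark loops affect all jet flavors equally and are not treated.

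Section II isolates the flavor-dependent terms and gives their matching coefficients. The evolution equation is derived in Section III. In Section IV we solve it, evaluate the solution through four loops, and apply it to the massive jet function and to the moments of the photon spectrum. We conclude in Section V.

## II. Flavor-dependent operators and their matching

The jet moves along the light-like vector $n$, with $n\cdot v=1$, $\bar n\cdot p=m_b$ and $n\cdot p=m_b(1-x_\gamma)$, where $x_\gamma=2E_\gamma/m_b$. We use the $\overline{\rm MS}$ scheme in $D=4-2\epsilon$ dimensions and write $a=\alpha_s/4\pi$ and $\bar x=1-x$. We set $m_s=m$ and $m_d=0$.

With the CKM and hard factors removed, the forward scattering amplitude for $b\to q\gamma$ is proportional to $\int_0^\infty dt\,e^{it\,n\cdot p}\,\mathcal T^q(t)$. At leading power,

$$
\mathcal T^{(0)}=\tilde j(\nu,\mu)\,\langle O_0(t)\rangle,\qquad O_0(t)=\bar h(t)\,\Gamma\,h(0),\qquad \nu=\frac{it}{m_b}. \tag{1}
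$$

Here $\tilde j=\int dp^2e^{-\nu p^2}J(p^2)$ is the Laplace transform of the jet function, $\Gamma=\not{n}(1-\gamma_5)$, and the brackets denote the $B$ meson matrix element. The fields include the ultrasoft Wilson line $Y$, so that $h(t)=Y^\dagger h_v(tn)$ and $q(t)=Y^\dagger P_Lq(tn)$. We define the jet scale by $\mu_j^2=e^{-\gamma_E}/\nu$, and put $a_j=a(\mu_j)$ and $L=\ln(\mu_j^2/\mu^2)$.

We take as given the dimensionally regularized factorization formula at order $\lambda^2$ [7, 8]. To all orders in $\alpha_s$, it expresses the correction as convolutions of perturbative coefficients with a known list of heavy-quark operators. The only operators on the list with light quark fields are four-quark operators. They arise only from two leading currents and two insertions of the soft-quark Lagrangian $\mathcal L^{(1)}_{\xi q}$; see Eqs. (22)–(25) of Ref. [8]. The quark mass adds insertions of the mass operators. Terms odd in $m$ vanish by chirality at this order, and the $m^2$ term again involves only leading currents [4].

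Now follow the light quark line that leaves a weak vertex. If it reaches the other weak vertex with no mass insertion, the diagram is the same for $q=s$ and $q=d$. Two kinds of terms therefore remain in $\mathcal T^s-\mathcal T^d$. Either the line carries a factor $m^2$, or it ends on a soft field. The second kind gives

$$
\begin{aligned}
O_1^q&=[\bar h(t)\Gamma h(0)]\,[\bar q(xt)\not{n}\,q(yt)],\\
O_8^q&=[\bar h(t)\Gamma T^Ah(0)]\,[\bar q(xt)\not{n}\,T^Aq(yt)],
\end{aligned}\qquad 0\le x,y\le1. \tag{2}
$$

No other Dirac structure occurs, since a left-handed field projected with $\not{n}$ has a single component. We collect the matrix elements in a column vector $\mathbf G=(G_1,G_8)^T$, with

$$
G_i(x,y;t,\mu)=16\pi^2\,it\,\frac{\langle O_i^s-O_i^d\rangle}{\langle O_0\rangle}. \tag{3}
$$

The flavor-dependent part of the amplitude is then

$$
\frac{\mathcal T^s-\mathcal T^d}{\mathcal T^{(0)}}=-\nu\,\mathcal M^2,\qquad
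\mathcal M^2=m^2(\mu)R(a,L)+\int dx\,dy\;\mathbf C(x,y;a,L)\,\mathbf G . \tag{4}
$$

The mass-suppressed jet function of Ref. [4] is $-\nu m^2R\,\tilde j$. The left side of Eq. (4) is a ratio of physical amplitudes, so $\mathcal M^2$ is independent of $\mu$. Its two terms need not be separately independent of $\mu$.

We need $R$ at one loop and $\mathbf C$ at tree level. With $L_p=\ln(-p^2/\mu^2)$, the $m^2$ term of the collinear propagator, computed in Ref. [4] and confirmed in Ref. [5], is

$$
\frac{m^2}{p^4}\Big[1+aC_F\Big(2L_p^2-13L_p+15-\frac{\pi^2}3\Big)\Big]
=-m^2\frac{\partial}{\partial p^2}\,\frac1{p^2}\Big[1+aC_F\Big(2L_p^2-9L_p+6-\frac{\pi^2}3\Big)\Big]. \tag{5}
$$

(The discontinuity printed in the May 2005 version of Ref. [4] has 10 in place of 6.) In the massless propagator the corresponding polynomial is $2L_p^2-3L_p+7-\pi^2/3$. In Laplace space the derivative becomes $\nu$ and a single power of $L_p$ becomes $L$. Hence

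$$
R=1-aC_F(6L+1)+O(a^2). \tag{6}
$$

In the tree diagram for $\mathbf C$, the collinear quark turns into a collinear gluon at $t_1$ and back into a quark at $t_2$. The propagators are $(\not{n}/2)\,i/(n\cdot p)$ for the quark and $-i/(m_b\,n\cdot p)$ for the gluon. The leading-power factor $\not{n}/2$ is therefore replaced by

$$
\frac{g^2}{m_b}\int_{0<t_1<t_2<t}\!dt_1dt_2\;\frac{\not{n}}2\,\gamma_\perp^\alpha T^Aq(t_2)\;\bar q(t_1)\gamma^\perp_\alpha T^A\,\frac{\not{n}}2 . \tag{7}
$$

The Fierz identity replaces $q\,\bar q$ by $-\frac14P_L\not{\bar n}\,(\bar q\not{n}q)$, which turns the Dirac structure into $P_L(\not{n}/2)\,\bar q\not{n}q$. The color rearrangement gives $(C_FO_1-O_8)/N_c$. Comparing with Eq. (4), we find

$$
\mathbf C=-\frac a{N_c}\,\theta(y-x)\,\mathbf c+O(a^2),\qquad \mathbf c=(-C_F,\,1). \tag{8}
$$

## III. Renormalization of the four-quark operators

### A. Evolution kernel

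Consider first the mass-independent divergences. Diagrams in which the light pair annihilates are flavor blind and cancel in $O_i^s-O_i^d$. Every other one-loop diagram involves at most two of the four dressed fields. Color conservation, $\mathbf T_i^2=-\sum_{j\ne i}\mathbf T_i\cdot\mathbf T_j$, distributes the one-field terms among the pairs. As for other multiparticle light-cone operators [12], we obtain

$$
\frac{dO}{d\ln\mu^2}=-a\sum_{i<j}(-2\,\mathbf T_i\cdot\mathbf T_j)\,H_{ij}\,O, \tag{9}
$$

where $2C_FH_{ij}$ is the kernel of the color-singlet two-body operator. To write these kernels, define

$$
\begin{aligned}
K_x^zf(x)&=\int_0^1\frac{d\alpha}\alpha\big[f(x)-\bar\alpha f(\bar\alpha x+\alpha z)\big],\\
Ef(x,y)&=\int_0^1d\alpha\int_0^{\bar\alpha}d\beta\;f(\bar\alpha x+\alpha y,\;\bar\beta y+\beta x),
\end{aligned} \tag{10}
$$

and let $L_t=\ln(it\mu e^{\gamma_E})$. The known kernels for two heavy fields [13], for a heavy field at $z=0$ or $1$ and a light field at $x$ [14], and for two light fields [15] are

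$$
H_{hh}=2L_t-1,\qquad H_{hq}=K_x^z+\ln|x-z|+L_t-\tfrac54,\qquad H_{qq}=K_x^y+K_y^x-E-\tfrac32 . \tag{11}
$$

In a color singlet of four fields, complementary pairs have equal color factors. The six kernels therefore combine into three operators,

$$
\begin{aligned}
X&=K_x^0+\ln x+K_y^1+\ln\bar y,\\
Y&=K_y^0+\ln y+K_x^1+\ln\bar x,\\
Z&=K_x^y+K_y^x-E,
\end{aligned} \tag{12}
$$

each accompanied by the same term $2L_t-5/2$. Their color matrices follow from

$$
\begin{aligned}
T^AT^B\otimes T^AT^B&=\frac{C_F}{2N_c}\,1\otimes1-\frac1{N_c}\,T^A\otimes T^A,\\
T^AT^B\otimes T^BT^A&=\frac{C_F}{2N_c}\,1\otimes1+\Big(\frac{N_c}2-\frac1{N_c}\Big)T^A\otimes T^A .
\end{aligned}
$$

Acting on $(O_1,O_8)^T$, they are

$$
P_X=\begin{pmatrix}0&2\\ \frac{C_F}{N_c}&N_c-\frac2{N_c}\end{pmatrix},\quad
P_Y=\begin{pmatrix}0&-2\\ -\frac{C_F}{N_c}&\frac2{N_c}\end{pmatrix},\quad
P_Z=\begin{pmatrix}2C_F&0\\0&-\frac1{N_c}\end{pmatrix}. \tag{13}
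$$

The three matrices add up to $2C_F$ times the identity. Dividing by $\langle O_0\rangle$ subtracts $2C_F(2L_t-1)$ from the kernel, so $L_t$ cancels. The kernel for $\mathbf G$ is $\mathbb H-3C_F$, where

$$
\mathbb H=P_XX+P_YY+P_ZZ . \tag{14}
$$

### B. Mixing into the mass correction

The operator $m^2O_0/t$ has the same dimension and the same behavior under a rescaling of $n$ as $O_{1,8}$. It can be generated when the two light fields are contracted. If the resulting loop is not connected to the heavy quark, it vanishes, because $\langle0|\bar q\not{n}(n\cdot D)^kq|0\rangle=0$ for all $k$ by Lorentz invariance and $n^2=0$. This is why the logarithm in Eq. (6) is just that of the running mass.

The first contribution has one gluon between the loop and the heavy quark, and so it affects only $O_8$. Let the gluon momentum be $\ell$, and the quark momenta $k$ and $k'=k+\ell$. The loop contains

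$$
\mathrm{tr}\big[\not{n}(\not{k}'+m)\gamma^\mu(\not{k}+m)\big]=4\big[n\cdot k'\,k^\mu+n\cdot k\,k'^\mu+n^\mu(m^2-k\cdot k')\big],
$$

multiplied by a phase that depends on $n\cdot k$ and $n\cdot k'$. The $\gamma_5$ part of the trace integrates to zero.

Introduce a Feynman parameter $u$ and shift $k=\kappa-\bar u\ell$. The terms linear in $\kappa$ are proportional to $n\cdot\ell\,\kappa^\mu+n\cdot\kappa\,\ell^\mu-n^\mu\,\kappa\cdot\ell$, which vanishes for $\kappa\propto n$. Together with $n^2=0$, this shows that powers of $n\cdot\kappa$ from the phase do not contribute. What remains is the vacuum polarization integrand, located at the point $x_ut\,n$ with $x_u=\bar ux+uy$:

$$
\langle\bar q(xt)\not{n}T^Aq(yt)\rangle=-\frac g{8\pi^2}\int_0^1\!du\,u\bar u\!\int\!\frac{d^D\ell}{(2\pi)^D}\,
\frac{\Gamma(\epsilon)\,e^{-ix_ut\,n\cdot\ell}}{(m^2-u\bar u\ell^2)^{\epsilon}}\;n\cdot J^A(\ell). \tag{15}
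$$

Here $J^\mu=\ell^2A^\mu-\ell^\mu\,\ell\cdot A$ is the conserved color current that produces the gluon field. The Wilson lines along $n$ do not contribute to $n\cdot J$. The incoming heavy quark gives $n\cdot J^A(z)=gT^A\int_0^\infty ds\,\delta^D(z+sv)$, and the outgoing one gives the same result with $x_u\to\bar x_u$.

We write $\Gamma(\epsilon)\Delta^{-\epsilon}=\int_0^\infty d\tau\,\tau^{\epsilon-1}e^{-\tau\Delta}$, perform the Gaussian integral over $\ell$, and rotate $s\to-is$. Subtracting the massless flavor and restoring the $\overline{\rm MS}$ factors, we obtain

$$
G_8=2aC_F\,it\int_0^1\!\frac{du}{(u\bar u)^{1-\epsilon}}\int_0^\infty\!\frac{d\tau}{\tau^3}\,(\tau\mu^2e^{\gamma_E})^{2\epsilon}\big(1-e^{-\tau m^2}\big)\int_0^\infty\!ds\,\exp\Big[-\frac{s^2+2s\,it\,x_u}{4\tau u\bar u}\Big]+(x_u\to\bar x_u). \tag{16}
$$

This converges at large $\tau$. At small $\tau$ the $s$ integral tends to $2\tau u\bar u/(it\,x_u)$, and the ultraviolet pole is

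$$
G_8\big|_{\rm UV}=\frac{2aC_F\,m^2}{\epsilon}\,M(x,y),\qquad
M=\int_0^1du\Big(\frac1{x_u}+\frac1{\bar x_u}\Big)=\frac1{y-x}\ln\frac{y\bar x}{x\bar y}. \tag{17}
$$

Each additional power of $s$ costs a power of $\tau$ and removes the pole. The divergence is thus insensitive to the residual momentum of the heavy quark and multiplies the operator $O_0$.

The pole comes with $\mu^{4\epsilon}$, so the anomalous dimension is twice its residue. With $\mathbf e_8=(0,1)^T$, the complete leading-order evolution equation is

$$
\frac{d\mathbf G}{d\ln\mu^2}=-a\,(\mathbb H-3C_F)\,\mathbf G+4aC_F\,m^2M\,\mathbf e_8 . \tag{18}
$$

Higher orders cannot bring the logarithm $L_t$ back into the evolution of $R$ and $\mathbf C$. These coefficients depend on $t$ only through $\nu=it/m_b$, whereas the anomalous dimensions do not depend on $m_b$.

## IV. Resummation of the quark mass corrections

### A. Solution of the evolution equation

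Our conventions are $da/d\ln\mu^2=-\beta_0a^2-\beta_1a^3$ and $d\ln m^2/d\ln\mu^2=-g_0a-g_1a^2$, where

$$
g_0=6C_F,\qquad g_1=3C_F^2+\tfrac{97}3C_FC_A-\tfrac{10}3C_Fn_f .
$$

We use the evolution variable

$$
\xi(\mu)=\frac1{\beta_0}\ln\frac{a(\mu)}{a_j}. \tag{19}
$$

At leading order $m^2(\mu)=m^2(\mu_j)\,e^{6C_F\xi}$, and Eq. (18) integrates to

$$
\mathbf G(\mu_j)=e^{\xi(3C_F-\mathbb H)}\mathbf G(\mu)+4C_F\,m^2(\mu_j)\int_0^\xi d\xi'\,e^{\xi'(9C_F-\mathbb H)}M\,\mathbf e_8 . \tag{20}
$$

We insert this in Eq. (4) at the scale $\mu_j$, where Eqs. (6) and (8) contain no large logarithms. Since $\mathbf C$ starts at order $a$, leading-order evolution of $\mathbf G$ suffices at NNLL. The part of $\mathcal M^2$ that does not contain $\mathbf G(\mu)$ is

$$
m^2(\mu)\,R=m^2(\mu_j)\Big\{1+a_jC_F\big[\Phi(\xi)-1\big]+O(a_j^2)\Big\}. \tag{21}
$$

Here $\xi$ counts as order one, the mass runs at two loops, and

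$$
\Phi(\xi)=-\frac4{N_c}\int_0^\xi d\xi'\,e^{9C_F\xi'}\sum_{k\ge0}h_k\frac{(-\xi')^k}{k!},\qquad
h_k=\int_{x<y}dx\,dy\;\mathbf c\,\mathbb H^kM\,\mathbf e_8 . \tag{22}
$$

Evolving only the mass would give $\Phi=0$.

To evaluate $h_k$ we let the kernels act to the left, on $\theta(y-x)$. They then depend on the single variable

$$
\sigma=\ln\frac{y\bar x}{x\bar y}. \tag{23}
$$

This choice is suggested by conformal symmetry; $\ln(x/\bar x)$ is the flux-tube coordinate used for null Wilson loops [16].

The factor $\bar\alpha$ in Eq. (10) is a Jacobian. The transpose of $K_x^z$ is therefore $\int_0^1(d\alpha/\alpha)[F(x)-F(x')]$, where $x=\bar\alpha x'+\alpha z$ and $F$ vanishes outside $[0,1]$. Let $\rho=|\ln(x'/\bar x')-\ln(x/\bar x)|$. Then

$$
\alpha=\bar x\,(1-e^{-\rho})\quad(z=0),\qquad
\alpha=\frac xy\,\frac{1-e^{-\rho}}{1-e^{-\rho-\sigma}}\quad(z=y>x).
$$

The values of $\alpha$ for which $x'$ lies outside $[0,1]$ contribute $-F\ln\bar x$ and $F\ln(y/x)$, respectively. The other cases follow by reflection.

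For $x<y$, the transpose of $E$ integrates over $x'<x$ and $y'>y$ with the measure

$$
\frac{dx'dy'}{(y'-x')^2}=\frac{d\rho_1\,d\rho_2}{4\sinh^2[(\sigma+\rho_1+\rho_2)/2]}.
$$

The transposed operators are thus

$$
\begin{aligned}
\hat XF&=-\sigma F+2\int_0^\infty\!d\rho\,\frac{F(\sigma)-F(\sigma-\rho)}{e^\rho-1},\\
\hat YF&=\sigma F+2\int_0^\infty\!d\rho\,\frac{F(\sigma)-F(\sigma+\rho)}{e^\rho-1},\\
\hat ZF&=\sigma F+\int_0^\infty\!d\rho\,\bigg\{\Big[\frac2{e^\rho-1}-\frac2{e^{\rho+\sigma}-1}\Big]\big[F(\sigma)-F(\sigma+\rho)\big]-\frac{\rho\,F(\sigma+\rho)}{4\sinh^2\frac{\sigma+\rho}2}\bigg\}.
\end{aligned} \tag{24}
$$

The last line holds for $\sigma>0$. The reflection $\sigma\to-\sigma$ commutes with $\hat Z$ and exchanges $\hat X$ and $\hat Y$.

The integral over the second variable can now be done once for all $k$. With $r=x/\bar x$,

$$
M\,dx\,dy=\frac{\sigma\,d\sigma}{e^\sigma-1}\,\frac{e^\sigma\,dr}{(1+r)(1+re^\sigma)} .
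$$

Integrating over $r$ gives a one-dimensional recursion for row vectors $\mathbf F_k$:

$$
\begin{gathered}
h_k=\int_{-\infty}^\infty d\sigma\,w(\sigma)\,\mathbf F_k(\sigma)\,\mathbf e_8,\qquad w(\sigma)=\frac{\sigma^2}{4\sinh^2(\sigma/2)},\\
\mathbf F_0=\theta(\sigma)\,\mathbf c,\qquad \mathbf F_{k+1}=(\hat X\mathbf F_k)P_X+(\hat Y\mathbf F_k)P_Y+(\hat Z\mathbf F_k)P_Z .
\end{gathered} \tag{25}
$$

Convolutions at subleading power often diverge at their endpoints, so we must check that every $h_k$ is finite. Consider functions that are smooth for $\sigma\ne0$ and for which each $(\sigma\partial_\sigma)^jF$ is bounded by a power of $|\ln|\sigma||$ near zero and by a power of $|\sigma|$ at infinity. The step function belongs to this class, and the operators in Eq. (24) preserve it.

To see this, note that all the integral kernels are bounded by a constant times $e^{-\rho/2}/\rho$, and split the integrals at $\rho=|\sigma|/2$. Below this point the differences of $F$ are at most $(2\rho/|\sigma|)\sup|\sigma F'|$, with the supremum taken over the interval involved, and the unsubtracted kernel in $\hat Z$ is at most $\rho/\sigma^2$. Above it, the singularity of $F$ is integrable and the integration adds only logarithms. After the substitution $\rho=|\sigma|\rho'$, the same estimates apply to the derivatives.

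All $\mathbf F_k$ therefore lie in this class. Since $w$ is bounded and decays exponentially, all $h_k$ are finite. Equations (22) and (25) determine $\Phi$ to every order in $\alpha_s$.

### B. Coefficients through four loops

Write $\theta_\pm=\theta(\pm\sigma)$, $\eta=\ln(1-e^{-|\sigma|})$ and $\mathrm{Li}_2=\mathrm{Li}_2(e^{-|\sigma|})$. The first step of the recursion is

$$
\hat X\theta_+=-\theta_+(\sigma+2\eta),\qquad \hat Y\theta_+=\theta_+\sigma+2\theta_-\eta,\qquad \hat Z\theta_+=\theta_+(\sigma+\eta). \tag{26}
$$

The second step requires

$$
\begin{aligned}
\hat X(\theta_+\sigma)&=\theta_+(2\zeta_2-2\mathrm{Li}_2-\sigma^2),&
\hat X(\theta_+\eta)&=\theta_+(2\mathrm{Li}_2-3\sigma\eta-2\eta^2),\\
\hat Y(\theta_+\sigma)&=\theta_+(\sigma^2-2\zeta_2)-2\theta_-\mathrm{Li}_2,&
\hat Y(\theta_+\eta)&=\theta_+\sigma\eta-(\theta_+-\theta_-)(2\mathrm{Li}_2+\eta^2),\\
\hat Z(\theta_+\sigma)&=\theta_+(\sigma^2+\sigma\eta-2\zeta_2),&
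\hat Z(\theta_+\eta)&=\theta_+(\sigma\eta-\mathrm{Li}_2+\tfrac12\eta^2+\eta).
\end{aligned} \tag{27}
$$

The action on $\theta_-\eta$ follows by reflection.

The integrals $[F]=\int_0^\infty d\sigma\,wF$ are done by expanding in $e^{-\sigma}$. For $F=1,\ \eta,\ \mathrm{Li}_2,\ \eta^2$, the coefficients of $\sigma^2e^{-k\sigma}$ in $wF$ are

$$
k,\qquad k(1-S_1),\qquad kS_2-S_1,\qquad k(S_1^2-S_2-2S_1+2),
$$

where $S_p=\sum_{j\le k}j^{-p}$. The standard Euler sums then give

$$
\begin{gathered}
[1]=2\zeta_2,\qquad[\sigma]=6\zeta_3,\qquad[\sigma^2]=24\zeta_4,\qquad[\eta]=2\zeta_2-4\zeta_3,\\
[\sigma\eta]=6\zeta_3-\tfrac{15}2\zeta_4,\qquad[\mathrm{Li}_2]=\zeta_4,\qquad[\eta^2]=4\zeta_2-8\zeta_3+5\zeta_4 .
\end{gathered} \tag{28}
$$

For $h_1$, the three functions in Eq. (26) integrate against $w$ to $2\zeta_3-4\zeta_2$, $4\zeta_2-2\zeta_3$ and $2\zeta_2+2\zeta_3$. Their color factors $\mathbf cP_A\mathbf e_8$ are $-1/N_c$, $N_c+1/N_c$ and $-1/N_c$. For $h_2$ there are nine terms:

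| $AB$ | $\mathbf cP_AP_B\mathbf e_8$ | $\int d\sigma\,w\,\hat B\hat A\theta_+$ |
|---|---|---|
| $XX$ | $N_c^{-2}$ | $16\zeta_2+4\zeta_3-13\zeta_4$ |
| $XY$ | $-1-N_c^{-2}$ | $-12\zeta_3+3\zeta_4$ |
| $XZ$ | $N_c^{-2}$ | $-8\zeta_2-2\zeta_3+\frac{11}2\zeta_4$ |
| $YX$ | $N_c^2-2-N_c^{-2}$ | $12\zeta_3-31\zeta_4$ |
| $YY$ | $3+N_c^{-2}$ | $-16\zeta_2-4\zeta_3+41\zeta_4$ |
| $YZ$ | $-1-N_c^{-2}$ | $8\zeta_2+2\zeta_3-\frac{11}2\zeta_4$ |
| $ZX$ | $-N_c^2+1+N_c^{-2}$ | $-8\zeta_2-2\zeta_3-\frac32\zeta_4$ |
| $ZY$ | $N_c^2-2-N_c^{-2}$ | $6\zeta_3+\frac92\zeta_4$ |
| $ZZ$ | $N_c^{-2}$ | $4\zeta_2+4\zeta_3+\frac12\zeta_4$ |

Adding the terms, we obtain

$$
\begin{aligned}
h_0&=2\zeta_2,\qquad h_1=N_c(4\zeta_2-2\zeta_3)+\frac6{N_c}(\zeta_2-\zeta_3),\\
h_2&=N_c^2(8\zeta_2+20\zeta_3-25\zeta_4)-64\zeta_2-40\zeta_3+177\zeta_4-\frac1{N_c^2}\Big(20\zeta_2+8\zeta_3-\frac{123}2\zeta_4\Big).
\end{aligned} \tag{29}
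$$

By Eq. (22), the expansion of $\Phi$ is

$$
\Phi=\sum_{k\ge0}\phi_k\frac{\xi^{k+1}}{(k+1)!},\qquad
\phi_k=-\frac4{N_c}\sum_{j=0}^k\binom kj(9C_F)^{k-j}(-1)^jh_j . \tag{30}
$$

In particular $\phi_0=-8\zeta_2/N_c$. For $N_c=3$,

$$
\phi_0=-\frac83\zeta_2,\qquad \phi_1=-\frac{40}3\zeta_2-\frac{32}3\zeta_3,\qquad
\phi_2=\frac{1520}{27}\zeta_2-\frac{11920}{27}\zeta_3+\frac{494}9\zeta_4 . \tag{31}
$$

Equation (21) fixes the two highest powers of $L$ at each order of $R=\sum r_{nk}\,a^nL^k$. At two and three loops,

$$
\begin{aligned}
r_{22}&=\tfrac12g_0(g_0+\beta_0),\qquad r_{21}=C_F(g_0+\beta_0)-g_1+C_F\phi_0,\\
r_{33}&=-\tfrac16g_0(g_0+\beta_0)(g_0+2\beta_0),\\
r_{32}&=g_1(g_0+\beta_0)+\tfrac12g_0\beta_1-\tfrac12C_F(g_0+\beta_0)(g_0+2\beta_0)+\tfrac12C_F\big[\phi_1-(2g_0+3\beta_0)\phi_0\big].
\end{aligned} \tag{32}
$$

The terms with $\phi_k$ are those missed by the running mass. Equivalently,

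$$
\frac{d\,(m^2R)}{d\ln\mu^2}=\frac{8\zeta_2C_F}{N_c}\,a^2m^2+O(a^3). \tag{33}
$$

The mass correction taken alone therefore ceases to be scale independent at two loops.

### C. Mass logarithms in the massive jet function

The matching in Eq. (4) requires only that $m$ and $1/|t|$ be small compared with $\mu_j$. We can therefore also apply it to a perturbative mass, with $\Lambda,\,1/|t|\ll m\ll\mu_j$.

In this regime the leading-power formula with a massive jet function [5, 6] holds as well. The left side of Eq. (4) becomes $\tilde j_Q/\tilde j_q-1$, where $Q$ is the massive quark and $q$ is a massless quark of the same theory. The ratio is the same for both definitions of the jet function in Ref. [6], since their soft subtractions cancel in it.

On the right side, $\mathbf G$ is now perturbative, and by Eq. (16) it starts at order $am^2$. Its leading term for $m|t|\gg1$ can depend on $t$ only through $\ln(itm)$. The ratio of jet functions is independent of $t$ at fixed $\nu$, so any such logarithms drop out of Eq. (4) and may be set to zero. At $\mu=m$ the term $\mathbf C\,\mathbf G$ is then of order $a^2$ at fixed $\xi$, and Eq. (21) gives

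$$
\frac{\tilde j_Q}{\tilde j_q}=1-\nu\,m^2(\mu_j)\Big\{1+a_jC_F\big[\Phi(\xi(m))-1\big]+O(a_j^2)\Big\}+\dots, \tag{34}
$$

where the dots denote higher powers of $\nu m^2$. With $L_m=\ln(\mu_j^2/m^2)$ we have $\xi(m)=-\ln(1-\beta_0a_jL_m)/\beta_0$. The leading mass logarithms that remain after the running mass is factored out are

$$
a_jC_F\Phi=C_F\Big[\phi_0\,a_j^2L_m+\tfrac12(\phi_1+\beta_0\phi_0)\,a_j^3L_m^2+\tfrac16(\phi_2+3\beta_0\phi_1+2\beta_0^2\phi_0)\,a_j^4L_m^3+\dots\Big]. \tag{35}
$$

Each loop adds a single logarithm, in contrast to the double logarithms of Ref. [11].

The first term of Eq. (35) must be implicit in the two-loop result of Ref. [6], while all the others go beyond it. We have not extracted the first term from that result, but it can be checked directly without the heavy-quark operators. In Feynman gauge, the one-loop Wilson-line graph contributes

$$
\frac{ig^2C_F}{p^2}\int\frac{d^D\ell}{(2\pi)^D}\,\frac{2\,\bar n\cdot(p-\ell)}{\bar n\cdot\ell\;\ell^2\,(p-\ell)^2}
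$$

to the collinear propagator. Insert the abelian correction to its quark-gluon vertex. Consider the region where $\ell$ and the two adjacent quark lines have virtuality of order $m^2$, with $\omega=\bar n\cdot p\,n\cdot\ell\sim p^2$. There $(p-\ell)^2\to p^2-\omega$, and the vertex correction multiplies the integrand by

$$
-4a(1-\epsilon)\Big(C_F-\frac{C_A}2\Big)\,\ell^2\,\Gamma(\epsilon)\int_0^1du\,\frac{u\bar u\,(m^2-u\bar u\ell^2)^{-\epsilon}}{p^2-u\omega},
$$

up to a term proportional to $\bar n\cdot\ell$ that integrates to zero. We take the residue at $\bar n\cdot\ell=0$, integrate over $\ell_\perp$ and add the mirror graph. The result is

$$
16a^2C_F\Big(C_F-\frac{C_A}2\Big)(1-\epsilon)\,\Gamma(2\epsilon-1)\,\frac{m^2}{p^2}\Big(\frac{\mu^2e^{\gamma_E}}{m^2}\Big)^{2\epsilon}\int_0^1\!du\int_0^\infty\!\frac{(u\bar u)^\epsilon\,d\omega}{(p^2-\omega)(p^2-u\omega)} . \tag{36}
$$

At $\epsilon=0$ the double integral equals $-\zeta_2/p^2$. Relative to the tree term $m^2/p^4$, the coefficient of $a^2\ln(1/m^2)$ is therefore $16\zeta_2C_F(C_F-C_A/2)$. This equals $C_F\phi_0$, which confirms the sign and normalization of the product of Eqs. (8) and (17).

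### D. Moments of the photon spectrum

We return to $m=m_s\sim\Lambda$. Let $\Gamma_N^q=\int dx_\gamma\,x_\gamma^{N-1}\,d\Gamma^q/dx_\gamma$, with the CKM factor removed. At large $N$ the weight is $e^{-N(1-x_\gamma)}$, and the moment is proportional to $\mathcal T^q$ at $it=N/m_b$. Thus $\nu=N/m_b^2$ and $\mu_j=m_b/\sqrt{\bar N}$, where $\bar N=Ne^{\gamma_E}$.

Let $\mu_0$ be the soft scale and $\xi=\xi(\mu_0)$. Equations (4), (20) and (21) give the NNLL result

$$
\boxed{\;\frac{\Gamma_N^s-\Gamma_N^d}{\Gamma_N^{(0)}}=-\frac N{m_b^2}\bigg\{m_s^2(\mu_j)\Big[1+\frac{\alpha_s(\mu_j)C_F}{4\pi}\big(\Phi(\xi)-1\big)\Big]-\frac{\alpha_s(\mu_j)}{4\pi N_c}\int_{x<y}\!dx\,dy\;\mathbf c\,e^{\xi(3C_F-\mathbb H)}\,\mathbf G(\mu_0)\bigg\}.\;} \tag{37}
$$

All Sudakov logarithms are contained in the leading-power moment $\Gamma_N^{(0)}$, which is known to the required accuracy [2]. Keeping only $m_s^2(\mu_j)$ inside the braces gives the resummation of Ref. [4].

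The function $\mathbf G(\mu_0)$ is a hadronic input and need not be proportional to $m_s^2$. The dependence on $\mu_0$ cancels between the two terms of Eq. (37), and it would not cancel without $\Phi$.

For $N_c=3$, Eq. (31) gives $\Phi=-4.39\,\xi-17.4\,\xi^2-63.1\,\xi^3+\dots$. A ratio $\alpha_s(\mu_0)/\alpha_s(\mu_j)\approx1.5$ corresponds to $\xi\approx0.05$, where these three terms add up to $-0.27$. This is about a quarter of the one-loop matching constant and has the same sign. The effect on the strange-quark rate is very small, since the mass correction is itself small.

## V. Conclusion

We have resummed the correction due to the mass of the jet-initiating quark in $\bar B\to X_s\gamma$ at NNLL accuracy. At this order the mass-suppressed jet function no longer obeys a closed evolution equation, because the color-octet four-quark operator mixes into $m^2$ times the leading shape function. The enlarged system closes in the flavor-nonsinglet sector and is given by Eq. (18). Its solution, Eq. (37), includes the full dependence on $N_c$.

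The same solution gives the leading mass logarithms in the nonsinglet $m^2/p^2$ term of the massive jet function to all orders. Their coefficients follow from a one-dimensional recursion that is finite at every step. We have evaluated them through four loops, two orders beyond the existing fixed-order calculation. We have not found a closed form for the function $\Phi$ itself.

The flavor-singlet mass effects from closed quark loops remain to be resummed. They require the mixing with the gluonic subleading shape functions, which cancels in the difference considered here.
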